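\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cc}{\mathscr C}
\newcommand{\Pp}{\mathcal P}
\newcommand{\bM}{\mathbf M}
\newcommand{\Gaif}{\operatorname{Gaif}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\scon}{\mathsf{subconn}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Forest Orders on Minor-Free Graph Classes:\\
An Elementary Proof of Bounded Twin-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"ahlmann, Ossona de Mendez, Schirrmacher, Siebertz, Stamoulis, Thilikos, and
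Vigny recently proved that a weakly sparse graph class excludes a minor exactly
when its expansions by rooted spanning forest orders have bounded twin-width.
Their proof is built on the graph minor structure theorem.

We give a short greedy proof. The only fact about minor-free graphs that it uses
is that they have linearly many edges. We show that such a graph, with any rooted
spanning tree, can be reduced to one vertex by repeatedly identifying two vertices
of bounded degree that are either parent and child or sibling leaves.

The proof gives an explicit bound on the twin-width. It produces a compatible
linear order and a contraction sequence in polynomial time, with no dependence of
the running time on the excluded minor. It applies directly to binary structures
and recovers the model checking theorem for sub-connectivity logic.
\end{abstract}

\section{Introduction}

An algorithmic meta-theorem pairs a logic with a structural condition under which
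all sentences of that logic can be evaluated efficiently. Monadic second-order
logic is paired in this way with bounded tree-width~\cite{courcelle}, and
first-order logic ($\FO$) with nowhere denseness~\cite{gks}. For the intermediate
condition of excluding a minor, a matching logic was found by M\"ahlmann, Ossona
de Mendez, Schirrmacher, Siebertz, Stamoulis, Thilikos, and Vigny~\cite{source}.
Their model checking algorithm rests on a structural theorem: a minor-free graph
still has bounded twin-width after the ancestor order of an arbitrary spanning
forest is added to it. In this paper, we prove that theorem by elementary means.

\subsection{Context}

\paragraph{Twin-width of minor-free graphs}
Bonnet, Kim, Thomass\'e, and Watrigant~\cite{tww1} bounded the twin-width of
minor-free graphs using a lexicographic depth-first search. Bonnet, Kim, Reinald,
and Thomass\'e~\cite{tww6} gave a much shorter argument. It iterates a lemma of
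Norine, Seymour, Thomas, and Wollan~\cite{nstw}, by which a minor-free graph has
two vertices of bounded degree that are adjacent or have the same neighbors.
Identifying such a pair yields a minor, so the step can be repeated.

\paragraph{Adding a forest order}
A rooted spanning forest $F$ of a graph $G$ is \emph{full} if it has as many
components as $G$. We write $x\preceq_F y$ if $x$ is an ancestor of $y$ in $F$,
allowing $x=y$. For a graph class $\Cc$, let $\Cc^F$ consist of all structures
$(G,\preceq_F)$ with $G\in\Cc$ and $F$ a rooted spanning forest of $G$. Let
$\Cc^\Upsilon$ be the subclass in which $F$ is full. We call $\Cc$ \emph{weakly
sparse} if some biclique $K_{s,s}$ is a subgraph of no member of $\Cc$.

It was shown in~\cite{tww6} that a minor-free graph has \emph{some} full forest
order of bounded twin-width. Buffi\`ere, Lin, Ne\v set\v ril, Ossona de Mendez,
and Siebertz~\cite{tows} proved that a weakly sparse class excludes a minor if and
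only if its expansions by \emph{all} such orders are monadically dependent. Their
results also bound the twin-width when the forest has bounded degree.

The general case was settled in~\cite{source} by a reduction to bounded degree.
That proof decomposes the graph by the Robertson--Seymour structure
theorem~\cite{rs}, removes apices, and passes to a subcubic graph by a
construction of Milolidakis~\cite{milolidakis}. It then applies~\cite{tows} and
recovers the original structure by a chain of transductions, the last of which
uses Colcombet's factorization theorem for trees~\cite{colcombet}.

\subsection{Results}

\paragraph{Structural and algorithmic results}
We give a new proof of the main theorem of~\cite{source}.

\begin{theorem}[\cite{source}]\label{thm:main}
For a weakly sparse graph class $\Cc$, the following conditions are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\Cc$ excludes a minor;
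\item the twin-width of $\Cc^\Upsilon$ is bounded;
\item the twin-width of $\Cc^F$ is bounded.
\end{enumerate}
Under these conditions, one can add a linear order to each member of $\Cc^F$, in
polynomial time, so that the twin-width remains bounded.
\end{theorem}

We also obtain its uniform version for binary structures. Here $h(G)$ is the
largest order of a clique minor of $G$, and $\Gaif(\bM)$ is the Gaifman graph of
$\bM$. In~\cite{source}, the running time has an additional factor depending on
$h(G)$.

\begin{theorem}\label{thm:algo}
There are a computable function $\xi$ and a polynomial-time algorithm as follows.
The input is a binary structure $\bM$ with $m$ binary relations and a rooted
spanning forest $F$ of $G=\Gaif(\bM)$. The output is a linear order $<$ and a
contraction sequence of $(\bM,\preceq_F,<)$ of width at most $\xi(h(G),m)$.
\end{theorem}

For fixed $m$, our bound $\xi$ is triply exponential in a polynomial of $h(G)$.
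Section~\ref{sec:logic} derives the model checking theorem of~\cite{source}. We do
not reprove their representation by subcubic graphs, as our argument has no need
for it.

\paragraph{Collapsing a graph along a spanning tree}
Both theorems come from a purely combinatorial statement. A \emph{pair} $(G,Y)$ is
a graph with a rooted spanning tree, and a \emph{leaf} is a vertex without
children. A \emph{$D$-move} identifies two vertices, each of degree at most $D$ in
$G$, that are either a parent and its child or two leaves with the same parent.
Loops and parallel edges are discarded, so the result is again a pair. A
\emph{$D$-collapse} is a sequence of $D$-moves ending in a single vertex.

For a positive integer $c$, call $G$ \emph{$c$-sparse} if every minor $H$ of $G$
has at most $c|V(H)|$ edges.

\begin{theorem}\label{thm:collapse}
There is a computable increasing function $D(c)=2^{2^{O(c\log(2c))}}$ such that
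every pair $(G,Y)$ with $G$ $c$-sparse has a $D(c)$-collapse. One can be found in
polynomial time, without knowing~$c$.
\end{theorem}

\paragraph{Origin of the ideas}
The plan of greedily finding adjacent vertices or twins of small degree is that
of~\cite{nstw,tww6}. The new ingredient is the notion of an \emph{address system},
which lets this plan respect a prescribed tree. The way addresses are updated
resembles the latest appearance records of Gurevich and Harrington~\cite{gh}. We
analyze them with the sampling method of Clarkson and Shor~\cite{cs}, applied to
cells that behave like Voronoi cells; see~\cite{zcz} for a recent use of such
cells in minor-free graphs. Counting neighborhoods as cliques of a sparse
auxiliary graph is standard, see for instance~\cite{lrrs}. So is the interpolation
between nested partitions in Section~\ref{sec:phase2}, see~\cite{tww1}.

\section{Overview of the proof}

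Contracting an edge of $Y$ keeps the graph $c$-sparse, but identifying sibling
leaves need not. Such identifications cannot be avoided. For example, let two
vertices of large degree have leaf children that alternate along a path of $G$. We
must merge siblings that are joined only through children of the other parent. We
therefore need a record of the connections on which each merged set relies.

\paragraph{Phase I}
We keep a shrinking set of \emph{landmarks} and give each vertex an
\emph{address}, a short list of landmarks starting with its closest landmark
ancestor. Vertices with equal addresses are regarded as merged. The main invariant
concerns an arbitrary set $S$ of landmarks: if every vertex joins the first member
of $S$ on its list, then the resulting cells are connected. Each $S$ thus defines
a minor of $G$, and a random choice of $S$ shows that most landmarks interact with
few others. Four rules simplify the addresses near such landmarks, and a counting
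argument shows that one of them always applies. This proves
Theorem~\ref{thm:collapse}.

\paragraph{Phase II}
A collapse is almost a contraction sequence. We split each of its parts into
boundedly many classes, according to their relations with the top vertices of the
neighboring parts. The refined partitions have bounded width, and the order in
which they are merged supplies the linear order.

\section{Preliminaries}

\subsection{Graph theory}

Graphs are finite and simple. A vertex set is \emph{connected} if it induces a
connected subgraph. The \emph{top} of a subtree of a rooted tree is its vertex
closest to the root. We use the following classical bound.

\begin{theorem}[\cite{mader,kostochka,thomason}]\label{thm:density}
Every $K_t$-minor-free graph is $c$-sparse for some $c\leq 2^t$ with
$c=O(t\sqrt{\log t})$.
\end{theorem}

We call $(G',Y')$ a \emph{subpair} of $(G,Y)$ if it is a pair with
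$G'\subseteq G$ and $Y'\subseteq Y$, and $Y'$ has the same root as $Y$.

\begin{lemma}\label{lem:subpair}
Every $D$-collapse of a pair restricts to a $D$-collapse of each of its subpairs.
\end{lemma}
\begin{proof}
Consider the first move. If both of its vertices belong to the subpair, then it is
a $D$-move there too, and we perform it. Otherwise we skip it. In both cases, we
obtain a subpair of the new pair, up to renaming a vertex. Continue by induction.
\end{proof}

\subsection{Binary structures and twin-width}

A \emph{binary structure} $\bM$ is a finite set with unary and binary relations.
Two distinct elements are adjacent in $\Gaif(\bM)$ if some binary relation holds
between them. Disjoint sets $A,B$ are \emph{homogeneous} if every binary relation
is constant on $A\times B$ and constant on $B\times A$.

A \emph{contraction sequence} is a sequence of partitions that leads from the
singletons to a single part by merging two parts at a time. It has \emph{width} at
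most $d$ if, in each partition, every part is homogeneous to all but at most $d$
other parts. The \emph{twin-width} of $\bM$ is the least such $d$. Deleting
elements or relations does not increase it.

The next two results are used only for the implication (2)$\Rightarrow$(1) of
Theorem~\ref{thm:main} and in Section~\ref{sec:logic}, respectively. The
transductions we need add a fixed number of unary marks, and then define a new
domain and edge relation by fixed first-order formulas.

\begin{theorem}[{\cite[Theorem~8.1]{tww1}}]\label{thm:transduction}
A first-order transduction of a class of binary structures of bounded twin-width
has bounded twin-width.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1]{tww1}}]\label{thm:fo}
Given a binary structure $\bM$ with a contraction sequence of width $d$, an
$\FO$-sentence $\varphi$ can be evaluated in time
$f(|\varphi|,d)\cdot\|\bM\|^{O(1)}$, for a computable function~$f$.
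\end{theorem}

\section{Address systems}\label{sec:addresses}

In this section, $(G,Y)$ is a fixed pair with root $r$ and at least two vertices.

\subsection{Definitions and terminology}

Let $L\subseteq V(G)$ be a set of \emph{landmarks} containing $r$. Let $\sigma$
assign to each vertex $x$ an \emph{address} $\sigma(x)$, which is a non-empty word
of distinct letters from $L$. For $v\in S\subseteq L$, define the \emph{cell}
\[
 C_S(v):=\{x\in V(G): \text{the first letter of $\sigma(x)$ that lies in $S$ is $v$}\}.
\]
For fixed $S$, the cells are disjoint. A vertex whose address avoids $S$ lies in
none of them.

\begin{definition}
We call $(L,\sigma)$ an \emph{address system} if the following hold.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item Every landmark $v$ has the one-letter address $v$. The address of any vertex
$x$ begins with its closest ancestor in $L$, possibly $x$ itself. If $\sigma(x)$
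has two or more letters, then all descendants of $x$ have address $\sigma(x)$.
\item Every cell is connected in $G$.
\item If $x\in C_S(v)$ and the letter $a$ occurs before $v$ in $\sigma(x)$, then
some vertex of $C_S(v)$ has a neighbor with the one-letter address $a$.
\end{enumerate}
\end{definition}

The \emph{trivial} system, with $L=V(G)$ and $\sigma(x)=x$, is an example. For a
landmark $v$, we use the following terms.
\begin{itemize}
\item If $v\neq r$, then $p(v)$ is its closest proper ancestor in $L$.
\item $v$ is a \emph{leaf landmark} if it has no proper descendant in $L$.
\item $v$ is \emph{terminal} if it is the last letter of every address containing it.
\item A \emph{predecessor} of $v$ is a letter that occurs before $v$ in some address.
\item $B_v:=C_{\{v\}}(v)$ is the connected set of vertices whose address contains $v$.
\end{itemize}
The sets $B_v$ of distinct terminal landmarks are disjoint.

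The \emph{quotient} $(G/\sigma,Y/\sigma)$ is obtained by identifying vertices with
equal addresses. We name its vertices by these addresses.

\begin{lemma}\label{lem:quotient}
The quotient is a pair with root $r$. The parent of a one-letter address $v\neq r$
is $p(v)$. Every longer address is a leaf whose parent is its first letter.
Moreover, for $v\in L$, the vertices with address $v$ form a subtree of $Y$ with
top $v$, and if $v\neq r$, then the parent of $v$ in $Y$ has address $p(v)$.
\end{lemma}
\begin{proof}
Let $y$ be the parent of $x$ in $Y$, and suppose that $\sigma(y)\neq\sigma(x)$,
which is always the case if $x\in L$. By (A1), $\sigma(y)$ is a single letter. If
$x\in L$, then $\sigma(x)=x$ and $\sigma(y)=p(x)$. Otherwise, $\sigma(x)$ is a
longer word beginning with $\sigma(y)$. These are the only ways in which the
address can change along a path from the root, and all assertions follow.
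\end{proof}

\subsection{Modifying an address system}

We use two operations. The first shortens addresses, and the second removes a
landmark. Primes refer to the system after the operation.

\begin{lemma}[Truncation]\label{lem:truncate}
Let $z\in L$. Deleting all letters after $z$ in every address yields an address
system.
\end{lemma}
\begin{proof}
Property (A1) is clearly kept, and one-letter addresses do not change. For
$v\in S\subseteq L$, we have $C'_S(v)=C_{S\cup\{z\}}(v)$. Hence, (A2) and (A3) are
inherited.
\end{proof}

\begin{lemma}[Substitution]\label{lem:substitute}
Let $u\neq r$ be a terminal landmark with parent $x_0$ in $Y$. Let
$x_0x_1\dots x_q$ be a walk in $G$ such that either
\begin{enumerate}[label=(\roman*)]
\item $q=0$, or
\item $u$ is a leaf landmark, $x_1=u$, $x_1,\dots,x_{q-1}\in B_u$, and $x_q\notin B_u$.
\end{enumerate}
Let $W$ be the word $\sigma(x_0)\sigma(x_1)\cdots\sigma(x_q)$ with all occurrences
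of $u$ erased. In every address, replace $u$ by $W$ and then keep only the first
occurrence of each letter. This yields an address system with landmarks
$L\setminus\{u\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:quotient}, $\sigma(x_0)=p(u)$. So $W$ begins with $p(u)$, and
$W=p(u)$ in case (i). It follows that first letters are as required by (A1). An
address can grow from one letter to several only in case (ii), and only if it was
$u$. A vertex with address $u$ then shares it with all its descendants, because
$u$ is a terminal leaf landmark. This proves (A1).

Let $v\in S\subseteq L\setminus\{u\}$ and put $S^+:=S\cup\{u\}$. If $v$ is not the
first letter of $W$ in $S$, then $C'_S(v)=C_{S^+}(v)$. The letters before $v$ in
the addresses of this cell are unchanged, so (A2) and (A3) are inherited. In the
remaining case,
\[
 C'_S(v)=C_{S^+}(v)\cup C_{S^+}(u).
\]
Let $x_j$ be the first vertex of the walk whose address meets $S$. As $u$ is
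terminal, we have $x_j\in C_{S^+}(v)$ and $x_i\in C_{S^+}(u)$ for $1\leq i<j$. The
vertex $x_j$ has a neighbor in $C_{S^+}(u)$. Indeed, this is $u$ if $j=0$.
Otherwise $j\geq2$, since $\sigma(x_1)=u$, and it is $x_{j-1}$. So the union is
connected, which proves (A2).

For (A3), let $x\in C'_S(v)$ and let $a$ occur before $v$ in $\sigma'(x)$. If $a$
occurs in $\sigma(x)$ before the first letter from $S^+$, apply the old (A3) to
$x$. Otherwise, $a$ occurs in $W$ before the first $v$. If $a=p(u)$, then $x_0$ is
a neighbor of $u\in C'_S(v)$ with address $a$. If not, then $a$ occurs before $u$
in some $\sigma(x_i)$ with $1\leq i<j$, or before $v$ in $\sigma(x_j)$, and we
apply the old (A3) to that vertex. In each case, the neighbor we find keeps its
address $a$, because $a\neq u$.
\end{proof}

\subsection{Sparsity of address systems}

The \emph{conflict graph} $\Gamma$ has vertex set $L$. Two distinct landmarks are
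adjacent if both occur in $\sigma(x)\sigma(y)$ for some edge $xy$ of $G$. We write
$N(v)$ for the neighborhood of $v$ in $\Gamma$. Note that $p(v)\in N(v)$ for
$v\neq r$.

For $S\subseteq L$, let $G_S$ be the graph on $S$ in which $a$ and $b$ are
adjacent if an edge of $G$ joins $C_S(a)$ to $C_S(b)$. It is a subgraph of
$\Gamma$, and by (A2) it is a minor of $G$.

\begin{lemma}\label{lem:local}
For every edge $xy$ of $G$ and every $S\subseteq L$, the letters of
$\sigma(x)\sigma(y)$ that lie in $S$, if any, form a connected set in $G_S$.
\end{lemma}
\begin{proof}
Let $v\in S$ occur in $\sigma(x)$, and let $A$ be the set of letters of $S$ before
$v$ in $\sigma(x)$. The connected set $C_{S\setminus A}(v)$ contains $x$ and $v$,
and it is covered by the cells $C_S(a)$ with $a\in A\cup\{v\}$. Hence,
$G_S[A\cup\{v\}]$ contains a path from $v$ to the first letter of $\sigma(x)$ in
$S$. The same argument applies to $y$. Finally, the first letters of $\sigma(x)$
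and of $\sigma(y)$ in $S$, when both exist, are equal or adjacent in $G_S$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $G$ be $c$-sparse.
\begin{enumerate}[label=(\alph*)]
\item If all addresses have at most $\ell$ letters, then $\Gamma$ has at most
$6c\ell|L|$ edges.
\item Let $k\geq2$, and let $U,Z\subseteq L$ be disjoint. Suppose that $U$ is
independent in $\Gamma$, and that $N(u)\subseteq Z$ and $1\leq|N(u)|\leq k$ for
all $u\in U$. Then there are at most $2^{6ck}|Z|$ distinct sets $N(u)$ with
$u\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that we sample elements independently with probability $1/q$, where
$q\geq2$. Given two elements of a set of size at most $q$, the sample meets that
set in exactly these two with probability at least
$q^{-2}(1-1/q)^{q-2}\geq1/(3q^2)$.

(a) Sample $S\subseteq L$ with $q=2\ell$. Let $ab\in E(\Gamma)$ be witnessed by
the edge $xy$. With probability at least $1/(3q^2)$, the only letters of
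$\sigma(x)\sigma(y)$ in $S$ are $a$ and $b$, and then $ab\in E(G_S)$ by
Lemma~\ref{lem:local}. As $G_S$ has at most $c|S|$ edges, taking expectations
gives $|E(\Gamma)|/(3q^2)\leq c|L|/q$.

(b) Let $\Gamma^*$ be the graph on $Z$ in which two landmarks are adjacent if they
have a common neighbor in $U$. Fix $Z'\subseteq Z$ and sample $S\subseteq Z'$ with
$q=k$. In $G_{S\cup U}$, contract each $u\in U$ into one of its neighbors, or
delete it if it has none. As $U$ is independent, the result is a minor $H$ of $G$
with vertex set $S$.

Let $a,b\in Z'$ be distinct neighbors of $u\in U$ in $\Gamma$. With probability at
least $1/(3k^2)$, we have $N(u)\cap S=\{a,b\}$. In that event, apply
Lemma~\ref{lem:local} to edges of $G$ witnessing $ua$ and $ub$. All letters
involved lie in $N(u)\cup\{u\}$, so $\{u,a,b\}$ is connected in $G_{S\cup U}$.
Since $u$ has no neighbor outside $\{a,b\}$ in that graph, $ab$ is an edge of $H$.
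Taking expectations, we find that $\Gamma^*[Z']$ has at most $3ck|Z'|$ edges.

Thus, every non-empty subgraph of $\Gamma^*$ has a vertex of degree at most $6ck$.
Deleting such vertices one at a time shows that $\Gamma^*$ has at most
$2^{6ck}|Z|$ non-empty cliques. Each $N(u)$ is one of them.
\end{proof}

\section{Proof of the main structure theorem}

Phase I proves Theorem~\ref{thm:collapse}, and Phase II proves the following
lemma.

\begin{lemma}\label{lem:tww}
Let $(G,Y)$ be a pair, and let $\bM$ be a binary structure on $V(G)$ with $m$
binary relations and $\Gaif(\bM)\subseteq G$. From a $D$-collapse of $(G,Y)$, one
can compute in polynomial time a linear order $<$ and a contraction sequence of
$(\bM,\preceq_Y,<)$ of width at most $(4D+2)\,4^{(m+1)(2D+1)}$.
\end{lemma}

We first deduce the theorems of the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:algo} and~\ref{thm:main}]
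Let $\bM$, $G$, and $F$ be as in Theorem~\ref{thm:algo}. As in~\cite{source}, we
reduce to trees by adding a new root, which we join to the roots of $F$. It takes
part in no relation of $\bM$. This gives a pair $(G^+,Y)$ with
$h(G^+)\leq h(G)+1$, and $\preceq_Y$ restricts to $\preceq_F$. By
Theorem~\ref{thm:density}, $G^+$ is $c$-sparse for some $c\leq2^{h(G)+2}$. Apply
Theorem~\ref{thm:collapse} and Lemma~\ref{lem:tww}, and then delete the new root
from the order and from all partitions. This proves Theorem~\ref{thm:algo}.

Taking $\bM=G$ gives (1)$\Rightarrow$(3) and the last assertion of
Theorem~\ref{thm:main}. The implication (3)$\Rightarrow$(2) holds because
$\Cc^\Upsilon\subseteq\Cc^F$, and (2)$\Rightarrow$(1) is Lemma~\ref{lem:converse}
below.
\end{proof}

\subsection{Phase I}

Let $(G,Y)$ be a pair with at least two vertices. For a positive integer $c$, put
\[
 \ell:=4c,\qquad k:=24c\ell,\qquad \tau:=k\,2^{(k+2)^{2\ell}},\qquad
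 \Delta:=4k\,(1+2^{6ck}\tau),\qquad D:=2(\Delta+2)^{\ell}.
\]
We start from the trivial address system, whose quotient is $(G,Y)$. We modify it
until $L=\{r\}$, when the quotient is a single vertex. Addresses will always have
at most $\ell$ letters.

A landmark is \emph{light} if its degree in $\Gamma$ is at most $\Delta$, and
\emph{heavy} otherwise. It is \emph{good} if it is a light leaf landmark with
fewer than $2c$ predecessors. The \emph{type} of a good landmark $u$ consists of
$p(u)$ and the set
\[
 \{(\sigma(x),\sigma(y)) : xy\in E(G),\ x\in B_u\},
\]
in which the letter $u$ is replaced throughout by a fixed placeholder.

While $|L|\geq2$, we apply the first applicable rule below. In particular, all
light landmarks are terminal in Rules 2--4. For each rule, we verify the following
property.
\begin{equation}\tag{$\ast$}\label{eq:progress}
 \text{Some sequence of $D$-moves turns the old quotient into a subpair of the new one.}
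\end{equation}
The degree condition can be checked once for all rules. The moves of a rule will
involve only addresses containing one of at most two light letters. If an address
contains the light letter $z$, then its neighbors in $G/\sigma$ are words of
length at most $\ell$ over $N(z)\cup\{z\}$. There are at most $(\Delta+2)^\ell$
such words. So every vertex taking part in a move, including one formed by earlier
moves of the same rule, has degree at most $D$. It remains to check, using
Lemma~\ref{lem:quotient}, that we only identify a parent with its child, or two
sibling leaves.

\paragraph{Rule 1}
\emph{If a light landmark $z$ is not terminal, truncate at $z$.}

For each word $\alpha$, this identifies all addresses with prefix $\alpha z$. If
$\alpha$ is empty, we merge leaves into their parent $z$. Otherwise, we merge
leaves whose common parent is the first letter of $\alpha$.

\paragraph{Rule 2}
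\emph{If $u\neq r$ and $p(u)$ are both light, substitute $p(u)$ for $u$, as in
Lemma~\ref{lem:substitute}(i).}

Both letters are terminal, so each address $\alpha u$ becomes $\alpha\,p(u)$ and
keeps its length. If $\alpha$ is empty, this identifies $u$ with its parent.
Otherwise, it identifies two sibling leaves or renames a leaf.

\paragraph{Rule 3}
\emph{If two good landmarks $u,w$ are adjacent in $\Gamma$, remove $u$ by
Lemma~\ref{lem:substitute}(ii), using a walk that ends in $B_w$.}

Since $u$ and $w$ are terminal, no address contains both. So an edge of $G$ joins
$B_u$ to $B_w$, and the walk exists because $B_u$ is connected. Every letter of a
changed address is $p(u)$, $w$, or a predecessor of $u$ or $w$. Hence, the new
addresses have at most $2+2(2c-1)=\ell$ letters.

All addresses containing $u$ are leaves of the old quotient, since $u$ is a
terminal leaf landmark. Each becomes an address that contains $w$ and begins with
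the letter that was its parent. That letter is not $w$. So the changed addresses
remain leaves and keep their parents, and only sibling leaves containing $u$ or
$w$ are identified.

\paragraph{Rule 4}
\emph{If two distinct good landmarks $u,u'$ have the same type, substitute $p(u')$
for $u'$, as in Lemma~\ref{lem:substitute}(i).}

No address gets longer. In this rule, the moves witnessing~\eqref{eq:progress}
differ from the identifications made by the substitution. As Rule 3 does not
apply, $u$ and $u'$ are non-adjacent in $\Gamma$. Equality of types then gives
three facts. For every address $\alpha u'$, the word $\alpha u$ is also an
address. The two are sibling leaves. Renaming $u'$ to $u$ maps every edge of
$G/\sigma$ to an edge of $G/\sigma$.

Identify each $\alpha u'$ with $\alpha u$. By the third fact, the result is the
old quotient with all addresses containing $u'$ deleted. The remaining addresses,
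their parents, and the edges between them all survive the substitution. So the
result is a subpair of the new quotient.

\begin{lemma}\label{lem:applies}
If $G$ is $c$-sparse and $|L|\geq2$, then one of the four rules applies.
\end{lemma}
\begin{proof}
Suppose not. Let $n:=|L|$ and let $\eta$ be the number of heavy landmarks. By
Lemma~\ref{lem:sparse}(a), the degrees in $\Gamma$ sum to at most
$12c\ell n=kn/2$. Hence, $\eta\leq kn/(2\Delta)$, and at least $n/2$ landmarks
have degree at most $k$.

Let $Z$ be the set of landmarks that are not good. We claim that $|Z|\leq3\eta$. A
light landmark that is not a leaf landmark equals $p(v)$ for some $v$, and $v$ is
heavy because Rule 2 does not apply. So there are at most $\eta$ of these.

Next, let $b$ be the number of light landmarks $z$ with at least $2c$
predecessors. Since Rule 1 does not apply, each such $z$ is terminal and its
predecessors are heavy. Take the $b$ sets $B_z$ and, for each heavy $a$, the set
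of vertices with the one-letter address $a$. These sets are pairwise disjoint, and
they are connected by (A2) and Lemma~\ref{lem:quotient}. By (A3), contracting them
gives a minor with $b+\eta$ vertices and at least $2cb$ edges. Thus,
$2cb\leq c(b+\eta)$, that is, $b\leq\eta$. The claim follows.

Let $U$ be the set of good landmarks of degree at most $k$, so that
$|U|\geq n/2-3\eta$. As Rule 3 does not apply, $N(u)\subseteq Z$ for all $u\in U$.
By Lemma~\ref{lem:sparse}(b), at most $2^{6ck}\cdot3\eta$ sets occur as $N(u)$
with $u\in U$. Once $N(u)$ is fixed, there are at most $k$ choices for $p(u)$, and
at most $(k+2)^\ell$ words can appear in the type of $u$. So at most $\tau$ types
are possible. As Rule 4 does not apply, the members of $U$ have distinct types.
Therefore,
\[
 \frac n2\;\leq\;|U|+3\eta\;\leq\;3\eta\,(1+2^{6ck}\tau)\;=\;\frac{3\eta\Delta}{4k}
 \;\leq\;\frac{3n}{8},
\]
a contradiction.
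\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Rules 2--4 remove a landmark. Rule 1 makes a landmark terminal and keeps terminal
landmarks terminal. So the process stops after $O(|V(G)|^2)$ applications. If $G$
is $c$-sparse, then by Lemma~\ref{lem:applies} it stops with $L=\{r\}$.
Property~\eqref{eq:progress} and Lemma~\ref{lem:subpair} now give a $D$-collapse
of $(G,Y)$. Explicitly, we maintain the partly collapsed input as a subpair of the
current quotient, and perform the moves that concern two of its vertices.

Each rule can be tested and applied in polynomial time. Indeed, an address has at
most $|V(G)|$ letters, and $\Delta$ is only compared with degrees, so it suffices
to compute $\min(\Delta,|V(G)|)$. Sparsity was used only in
Lemma~\ref{lem:applies}, so any run that reaches $L=\{r\}$ yields a valid
collapse. We may therefore try $c=1,2,\dots$ in turn. We succeed at the latest for
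the least $c$ such that $G$ is $c$-sparse, which is at most $|V(G)|$.
\end{proof}

\subsection{Phase II}\label{sec:phase2}

\begin{proof}[Proof of Lemma~\ref{lem:tww}]
At each stage of the collapse, the current pair is the quotient $(G/\Pp,Y/\Pp)$ by
a partition $\Pp$ of $V(G)$. The following properties hold by induction on the
moves.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item An edge of $Y$ from a parent to a child either stays in one part or leads
from a part to one of its children in $Y/\Pp$.
\item Every part with a child in $Y/\Pp$ induces a subtree of $Y$.
\item Every part with at least two vertices has degree at most $2D$ in $G/\Pp$.
\end{enumerate}
For (P2), note that by (P1) every component of $Y$ restricted to a non-root part
hangs from the parent part. For (P3), note that a part has degree at most $2D$
when it is created, and that identifying other parts does not raise its degree.

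Let $K(\Pp)$ be the set of tops of those parts that induce subtrees of $Y$. It has
at most one vertex in each part, and it includes the vertices of all singleton
parts. It can only shrink during the collapse: a parent merged with its child
keeps its top, and a union of two siblings is not a subtree.

Two vertices $x,x'$ \emph{agree on} $z$ if $R(x,z)\Leftrightarrow R(x',z)$ and
$R(z,x)\Leftrightarrow R(z,x')$ for each binary relation $R$ of $(\bM,\preceq_Y)$.
Let $\Pp^*$ be the refinement of $\Pp$ in which two vertices of a part stay
together if they agree on every vertex of $K(\Pp)$. We call its members
\emph{classes}. Since $\Pp$ coarsens and $K(\Pp)$ shrinks, $\Pp^*$ coarsens during
the collapse.

Consider distinct parts $X,X'$ that are non-adjacent in $G/\Pp$. No relation of
$\bM$ holds between them. By (P1), the same is true of $\preceq_Y$, unless one
part, say $X$, is an ancestor of the other in $Y/\Pp$. In that case, the child of
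$X$ in the direction of $X'$ is not $X'$ itself. By (P2), this child has a top
$z\in K(\Pp)$, and
\begin{equation}\label{eq:far}
 x\preceq_Y y\iff x\preceq_Y z,\qquad\text{and}\qquad y\not\preceq_Y x,
 \qquad\text{for all }x\in X,\ y\in X'.
\end{equation}
Also, the top of $X$ is an ancestor of every vertex of $X'$. We draw two
conclusions.

First, two vertices of a part agree on all of $K(\Pp)$ as soon as they agree on
the vertices of $K(\Pp)$ in that part and in its neighbors. By (P3), each part
therefore splits into at most $s:=4^{(m+1)(2D+1)}$ classes.

Second, if two classes are not homogeneous, then their parts are equal or
adjacent, and neither part is a singleton. Indeed, non-adjacent parts are handled
by~\eqref{eq:far}, and every class agrees on the vertex of a singleton part.

Now let one move turn $\Pp$ into $\mathcal Q$. Pass from $\Pp^*$ to $\mathcal Q^*$
by merging two sets at a time within the classes of $\mathcal Q^*$. In each
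intermediate partition, a part of $\mathcal Q$ contains at most $2s$ sets. By the
second conclusion and (P3) for $\mathcal Q$, the sets that are not homogeneous to
a given set lie in at most $2D+1$ parts of $\mathcal Q$. So there are at most
$(4D+2)s$ of them. At the end of the collapse, at most $s$ classes remain, and we
merge them arbitrarily. This is a contraction sequence of $(\bM,\preceq_Y)$ of the
required width.

Finally, whenever this sequence merges two sets, place one of them entirely before
the other. This defines a linear order $<$ in which every set of the sequence is
an interval. Disjoint intervals are homogeneous for $<$, so the width is
unchanged. All steps take polynomial time.
\end{proof}

\subsection{The converse implication}

The remaining implication also follows from~\cite[Theorem~1.4]{tows}, which is how
it is obtained in~\cite{source}. We give a direct proof.

\begin{lemma}\label{lem:converse}
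If a weakly sparse class $\Cc$ excludes no minor, then $\Cc^\Upsilon$ has
unbounded twin-width.
\end{lemma}
\begin{proof}
Let $s\geq2$ be such that no graph of $\Cc$ contains $K_{s,s}$, and let
$n\geq2s$. Take $G\in\Cc$ with a sufficiently large clique minor, with branch sets
$X_1,X_2,\dots$. For $i<j$, fix an edge $a_{ij}b_{ij}$ with $a_{ij}\in X_i$ and
$b_{ij}\in X_j$. Color each quadruple $i<i'<j<j'$ by the pattern of equalities and
adjacencies among the eight vertices $a_{xy},b_{xy}$ with $x\in\{i,i'\}$ and
$y\in\{j,j'\}$. By Ramsey's theorem, there is a monochromatic set of $2n$ indices.
Let $I$ be its lower half and $J$ its upper half. From now on, first indices range
over $I$ and second indices over $J$.

For fixed $j$, the vertices $b_{ij}$ are all equal or all distinct. As $n\geq3$,
the same alternative holds for every $j$. The analogous statement holds for the
vertices $a_{ij}$ with fixed $i$. If both alternatives were ``all equal'', then
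$G$ would contain $K_{n,n}$. By symmetry, we may thus assume that all the $b_{ij}$
are distinct.

We claim that $a_{ij}b_{i'j'}\in E(G)$ implies $i=i'$. Otherwise, keeping $j$ and
$j'$ fixed, the same edge is present for every pair of indices of $I$ that is
ordered like $i,i'$. The $s$ smallest and the $s$ largest indices of $I$ then give
a $K_{s,s}$, a contradiction.

Extend spanning trees of the sets $X_i$, $i\in I\cup J$, to a full spanning forest
$F$, and root it arbitrarily. Let $H$ be any bipartite graph with sides $I$ and
$J$. Mark the tops of these $2n$ subtrees by $T$, mark all $a_{ij}$ by $A$, and
mark $b_{ij}$ by $B$ exactly when $ij\in E(H)$. For a vertex of one of the
subtrees, the top of that subtree is its closest $T$-marked ancestor, which is
first-order definable from $\preceq_F$. Make two tops adjacent if their subtrees
are joined by an edge between an $A$-marked and a $B$-marked vertex. By the claim,
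the resulting graph is $H$.

Hence, one transduction of $\Cc^\Upsilon$ produces all large bipartite graphs with
equal sides. These have unbounded twin-width: in the $d$-dimensional hypercube,
any two vertices are distinguished by at least $2d-4$ others, so already the first
merge has large width. We conclude by Theorem~\ref{thm:transduction}.
\end{proof}

\section{Sub-connectivity logic}\label{sec:logic}

The logic $\FO+\scon$ of~\cite{source} is evaluated on binary structures with a
distinguished symmetric and irreflexive relation $Z$. It extends $\FO$ by atoms
$\scon(x,y;z_1,\dots,z_q)$. Such an atom states that $x$ and $y$ lie in one
component of the graph of $Z$-edges after $z_1,\dots,z_q$ are deleted. For
completeness, we derive its model checking theorem, using the translation
from~\cite{source}.

\begin{corollary}[\cite{source}]
A sentence $\varphi$ of $\FO+\scon$ can be evaluated on a binary structure $\bM$
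in time $f\bigl(|\varphi|,h(\Gaif(\bM))\bigr)\cdot\|\bM\|^{O(1)}$, where $f$ is
computable and the exponent is absolute.
\end{corollary}
\begin{proof}
Discard the relations other than $Z$ that do not occur in $\varphi$. Let $F$ be a
depth-first search forest of the graph of $Z$-edges, and put
$W=\{z_1,\dots,z_q\}$. Two vertices lie in one component of $F-W$ exactly when
they have a lowest common ancestor and the paths from it to both of them avoid
$W$. This is first-order definable from $\preceq_F$.

A $Z$-edge between two components of $F-W$ has comparable ends, so the component
of its upper end contains the parent of some $z_i$. Thus, the graph formed by the
components of $F-W$ and the $Z$-edges between them has a vertex cover of size at
most $q$. Its paths therefore have at most $2q$ edges, and $\scon$ is first-order
definable from $Z$ and $\preceq_F$.

Rewrite $\varphi$ accordingly, and apply Theorems~\ref{thm:algo} and~\ref{thm:fo}.
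Unary relations can be encoded as loops, which do not affect the width.
\end{proof}

\end{document}
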